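# A short proof of Hölder stability in photoacoustic tomography with two point sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnetier, Choulli and Triki proved that the energies absorbed from two exterior point sources determine the diffusion and absorption coefficients with Hölder stability. We give a short proof that uses only textbook elliptic regularity and Poincaré's inequalities. The unique continuation step is reduced to one monotone energy on one ball, which reaches almost to the nearest source. The proof also covers dimension two and needs no boundary regularity.

## 1. Introduction

### The theorem

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set with boundary $\Gamma$, and let $\xi_1,\xi_2$ be two distinct points outside $\overline\Omega$. We use the norms
$$\|f\|_{C^{0,\alpha}}=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad \|f\|_{C^{1,\alpha}}=\|f\|_{C^{0,\alpha}}+\sum_i\|\partial_if\|_{C^{0,\alpha}}.$$
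For $\lambda,\kappa>1$, let $\mathcal D(\lambda,\kappa)$ be the set of pairs $(a,b)$ with
$$a\ge\lambda^{-1},\quad \|a\|_{C^{1,1}(\mathbb R^n)}\le\lambda,\qquad b\ge\kappa^{-1},\quad\|b\|_{C^{0,1}(\mathbb R^n)}\le\kappa .$$
Let $G$ be the fundamental solution of $Lu=-\operatorname{div}(a\nabla u)+bu$. This is the unique integral kernel of $L^{-1}:L^2(\mathbb R^n)\to H^2(\mathbb R^n)$ that is continuous in each variable off the diagonal. Put
$$u_j=G(\cdot,\xi_j),\qquad v_j=bu_j\qquad(j=1,2).$$
A tilde marks the corresponding objects for a second pair $(\tilde a,\tilde b)$.

**Theorem.** *There are $C,N>0$, depending only on $n,\Omega,\xi_1,\xi_2,\lambda,\kappa$, with the following property. If $(a,b),(\tilde a,\tilde b)\in\mathcal D(\lambda,\kappa)$ agree on $\Gamma$ and $0<\alpha<1$, then*
$$\|a-\tilde a\|_{C^{1,\alpha}(\overline\Omega)}+\|b-\tilde b\|_{C^{0,\alpha}(\overline\Omega)}\le C\Big(\|v_1-\tilde v_1\|_{C(\overline\Omega)}+\|v_2-\tilde v_2\|_{C(\overline\Omega)}\Big)^{\gamma},$$
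*where $\gamma=\dfrac{1-\alpha}{(n+2)(N+3)}$.*

For $n\ge3$ and a domain $\Omega$ of class $C^{1,1}$, this gives the main theorem of Bonnetier, Choulli and Triki [5, Theorem 1.1].

### Previous work

For boundary illuminations, Bal and Uhlmann [4] and Bal and Ren [3] proved stability under a non-degeneracy condition. Alessandrini, Di Cristo, Francini and Vessella [2] removed that condition for well-chosen illuminations. They combined a weighted estimate of Alessandrini [1] with propagation of smallness and the doubling inequality of Garofalo and Lin [7].

The paper [5] carries out this strategy for point sources, and contains the only proof of the point-source theorem that I know. Choulli [6] later treated a wider class of boundary illuminations, using a compactness argument and technical results from [5]. Triki and Xue [11] obtained a local estimate from $n+1$ non-degenerate measurements.

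### What is new

We keep the standard reduction to a conductivity equation for $w=u_2/u_1$ [2, 4, 10]. The difficulty is that $\nabla w$ may vanish, so one needs a uniform bound on its order of vanishing. The new contribution is a much shorter proof of that bound and of the estimates around it.

| Task | In [5] | Here |
|---|---|---|
| Bounds on $G$ | Two-sided Gaussian heat kernel bounds, semigroups, Bessel functions (§2.1, Appendix A) | The maximum principle and one explicit subsolution |
| Non-degeneracy at a fixed scale | A gradient bound near a source, three-ball inequalities, chains of balls (§§2.3, 3.1) | One sphere passing near a source |
| Order of vanishing | Rellich's identity, the frequency function, Caccioppoli's inequality (§§3.2, 3.3) | One monotone quadratic energy |
| Recovery of $a$ and $b$ | Fractional Sobolev interpolation, global Schauder estimates (§4) | Two compactly supported test functions and Taylor's formula |

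No unique continuation theorem, no estimate for Green's functions and no result of [5] is assumed. As by-products, $\Omega$ may be any bounded open set and $n=2$ is allowed.

Several ideas are borrowed. The conclusion of Lemma 2 is classical, and its proof adapts to an interior point the spherical energy method that Kato [9] used at infinity. Identity (10) is a variant of Alessandrini's weighted estimate [1]. The passage from a weighted integral to a maximum is close to an argument in [2], attributed there to Sincich. Step 2 of Section 4 follows [2, 10].

### Conventions and standard facts

Unless stated otherwise, $c,C>0$ depend only on the *data* $n,\Omega,\xi_1,\xi_2,\lambda,\kappa$. We write $S$ for the unit sphere. Besides Poincaré's inequalities we use the following facts.

**(A)** The map $L:H^2(\mathbb R^n)\to L^2(\mathbb R^n)$ is bijective, its inverse $T$ is symmetric, and $Tf\in C^{2,1/2}_{\rm loc}$ for $f\in C_0^\infty$. This follows from the Lax–Milgram lemma and [8, Theorems 8.8 and 9.19].

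**(B)** If $u$ is $C^{2,1/2}$ on the closure of $B=B(x,\delta)$, then
$$\sup_{B(x,\delta/2)}|u|\le C_\delta\big(\|u\|_{L^1(B)}+\|Lu\|_{L^n(B)}\big).$$
If also $Lu=0$ in $B$, then $\|u\|_{C^{2,1/2}(B(x,\delta/4))}\le C_\delta\|u\|_{L^1(B)}$. Here $C_\delta$ depends only on $n,\lambda,\kappa,\delta$. See [8, Theorem 9.20 and Corollary 6.3].

## 2. The fundamental solution

Put $k=\lambda(\lambda+\kappa)$ and
$$\Phi(r)=\int_r^\infty s^{1-n}e^{-ks}\,ds .$$
This function is positive and decreasing. As $r\to0$, we have $\Phi(r)\to\infty$ and $r^{n-1}\Phi(r)\to0$.

**Lemma 1.** *The kernel $G$ exists and is symmetric. The function $u=G(\cdot,\xi)$ is a $C^2$ solution of $Lu=0$ in $\mathbb R^n\setminus\{\xi\}$, and*
$$|u(x)|+|\nabla u(x)|+|\nabla^2u(x)|\le C_\delta\qquad\text{for }|x-\xi|\ge\delta>0,\tag{1}$$
$$u(x)\ge\frac{\Phi(|x-\xi|)}{\lambda|S|}\qquad\text{for }x\ne\xi.\tag{2}$$

*Proof. Existence and upper bound.* Let $f\in L^2$ with $0\le f\le1$. Testing the equation $L(Tf)=f$ with $(Tf)_-$ and with $(Tf-\kappa)_+$ gives $0\le Tf\le\kappa$. Since $T$ is symmetric, duality gives $\|Tf\|_{L^1}\le\kappa\|f\|_{L^1}$ for $f\in C_0^\infty$.

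By (B), it follows that $|Tf(\xi)|\le C(\|f\|_{L^1}+\|f\|_{L^n})$. The Riesz representation theorem therefore provides a locally integrable function $G(\xi,\cdot)$ with
$$Tf(\xi)=\int G(\xi,y)f(y)\,dy\qquad(f\in C_0^\infty).$$

Let $f_i\ge0$ be mollifiers concentrating at $\xi$. Then $\int f\,Tf_i=\int f_i\,Tf\to Tf(\xi)$, so $Tf_i\to G(\xi,\cdot)$ in distributions. As $\|Tf_i\|_{L^1}\le\kappa$, fact (B) and the Arzelà–Ascoli theorem give convergence in $C^2_{\rm loc}(\mathbb R^n\setminus\{\xi\})$. The limit solves the equation and satisfies (1). Finally, for $x\ne\xi$,
$$G(\xi,x)=\lim_i Tf_i(x)=\lim_i\int G(x,y)f_i(y)\,dy=G(x,\xi).$$

*Lower bound.* Regard $\Phi$ as a function of $y$ through $r=|y-\xi|$. For $r>0$ we have $\Delta\Phi=k|\Phi'|$ and $\Phi\le|\Phi'|/k\le|\Phi'|$. Hence
$$L\Phi\le(-k/\lambda+\lambda+\kappa)|\Phi'|=0 .$$
Let $0\le f\in C_0^\infty$ and $h=Tf\ge0$. Green's formula gives, for $t>0$,
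$$\int_{r>t}\Phi f\le\int_{r>t}(\Phi\,Lh-h\,L\Phi)=\int_{r=t}a\,(\Phi\,\partial_rh-h\,\Phi').$$
There is no term at infinity, because $h$ and $\Phi$ belong to $H^2(\{r>t\})$. Letting $t\to0$, we obtain
$$\int\Phi f\le|S|\,a(\xi)h(\xi)\le\lambda|S|\int G(\xi,y)f(y)\,dy .$$
Since $f\ge0$ is arbitrary, (2) follows. ∎

Now define
$$w=\frac{u_2}{u_1}=\frac{v_2}{v_1},\qquad z=\frac1{u_1},\qquad\sigma=au_1^2 .$$
By Lemma 1, the functions $w,z,\sigma,v_1,v_2$ lie between $c$ and $C$ on $\overline\Omega$. Moreover, $w,z,\sigma$ are $C^{1,1}$ near $\overline\Omega$, with first and second derivatives bounded by $C$. We use these bounds without further comment.

Since $\sigma\nabla w=a(u_1\nabla u_2-u_2\nabla u_1)$ and $\sigma\nabla z=-a\nabla u_1$, we have in $\Omega$
$$\operatorname{div}(\sigma\nabla w)=0,\qquad-\operatorname{div}(\sigma\nabla z)=v_1 .\tag{3}$$
The first equation will determine $\sigma$, and the second will then determine $z$. The coefficients are given on $\overline\Omega$ by
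$$a=\sigma z^2,\qquad b=v_1z.\tag{4}$$

## 3. The order of vanishing

**Lemma 2.** *Let $M\ge1$, and let $U$ be a real $C^{1,1}$ function on the closed unit ball. Suppose that $\Delta U=qU$ almost everywhere and that*
$$|q|\le M,\qquad\int_S|\nabla U|^2\le M,\qquad\int_SU^2\ge\frac1M .$$
*Then, with $N=4M^2+n$,*
$$\|U\|_{H^1(B(0,r))}^2\ge c(n,M)\,r^N\qquad(0<r\le1).$$

*Proof.* Put $\tau=2M^2$ and $\mu=\tau(\tau+n-2)$. For $t\ge0$ and $\omega\in S$, write
$$r=e^{-t},\qquad V(t,\omega)=r^{-\tau}U(r\omega).$$
Since $r^2\Delta=\partial_t^2-(n-2)\partial_t+\Delta_S$, the equation becomes
$$V_{tt}+\mu V+\Delta_SV=(2\tau+n-2)V_t+r^2qV.\tag{5}$$
Consider the energy
$$E(t)=\int_S\Big(V_t^2+(\mu-r^2)V^2-|\nabla_SV|^2\Big)\,d\omega .$$
It is locally Lipschitz, because $V$ is locally $C^{1,1}$. Differentiate, integrate by parts on $S$, and use (5). For almost every $t$ this gives
$$E'(t)=2\int_S\Big((2\tau+n-2)V_t^2+r^2(q-1)VV_t+r^2V^2\Big)\,d\omega .$$
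As $|q-1|\le2M$ and $r\le1$, the middle term is at most $M^2V_t^2+r^2V^2$ in absolute value. Hence $E'\ge0$.

The hypotheses give $E(0)\ge(\tau^2-1)/M-M\ge1$. Since $V_t=r^{-\tau}(\tau U-r\partial_rU)$, we conclude that
$$1\le E(t)\le\int_S(V_t^2+\mu V^2)\,d\omega\le C(n,M)\,r^{-2\tau}\int_S\big(U^2+|\nabla U|^2\big)(r\omega)\,d\omega .$$
Multiply by $r^{2\tau+n-1}$ and integrate in $r$. ∎

The equation $Lu_j=0$ also holds outside $\Omega$. We can therefore apply Lemma 2 on a ball that almost reaches a source, where the singularity supplies the required lower bound.

**Lemma 3.** *There is $N>0$, depending only on the data, such that*
$$\int_B|\nabla w|^2\ge c\,r^N\qquad\text{for every ball }B=B(x,r)\subset\Omega.\tag{6}$$

*Proof.* Let $m$ be the mean of $w$ over $B$, so that $c\le m\le C$. Put
$$U=\sqrt a\,(u_2-mu_1)=\sqrt\sigma\,(w-m).$$
Away from the sources, $U$ is locally $C^{1,1}$, and the product rule (Liouville's transformation) gives
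$$\Delta U=qU,\qquad q=\frac ba+\frac{\Delta\sqrt a}{\sqrt a},\qquad|q|\le C .$$

At each source, one of $u_1,u_2$ tends to infinity by (2), while the other stays bounded by (1). Both bounds are uniform. Hence there is $\delta>0$, depending only on the data, such that $2\delta<\operatorname{dist}(\Omega,\{\xi_1,\xi_2\})$ and
$$|U(y)|\ge1\qquad\text{whenever }0<|y-\xi_j|\le2\delta,\quad j=1,2.\tag{7}$$

Let $R=\min_j|x-\xi_j|-\delta$. Then $r+\delta\le R\le C$. The closed ball $\overline B(x,R)$ stays at distance at least $\delta$ from both sources, so $|\nabla U|\le C$ on it by (1). Its boundary contains a point $p$ at distance exactly $\delta$ from a source. By (7), $|U|\ge1$ on the cap $\partial B(x,R)\cap B(p,\delta)$. This cap occupies at least a fixed fraction of the sphere, since $\delta/R\ge c$.

Thus $y\mapsto U(x+Ry)$ satisfies the hypotheses of Lemma 2, with an $M$ depending only on the data. Apply that lemma with radius $r/R$, and then Poincaré's inequality on $B$:
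$$c\,r^N\le\|U\|_{H^1(B)}^2\le C\|w-m\|^2_{H^1(B)}\le C\int_B|\nabla w|^2 .\qquad∎$$

## 4. Proof of the theorem

Let $\varepsilon_0=\|v_1-\tilde v_1\|_{C(\overline\Omega)}+\|v_2-\tilde v_2\|_{C(\overline\Omega)}$. The left side of the desired inequality is at most $C$, so we may assume $\varepsilon_0<1$. It suffices to bound it by $C\varepsilon^\gamma$ for every $\varepsilon\in(\varepsilon_0,1)$.

Put $\rho=\tilde\sigma/\sigma-1$. Since $w=v_2/v_1$, we have $|w-\tilde w|\le C\varepsilon$ in $\Omega$. On $\Gamma$ the coefficients agree, so (4) gives $z-\tilde z=b(1/v_1-1/\tilde v_1)$ and $\rho=z^2/\tilde z^2-1$ there. Hence, for a suitable $\eta=C\varepsilon$,
$$|\rho|<\eta\quad\text{and}\quad|z-\tilde z|<\eta\qquad\text{on }\Gamma.\tag{8}$$

Let $\Theta(t)=\operatorname{sgn}(t)(|t|-\eta)_+$. Define
$$g=\Theta(\rho),\qquad\psi=\Theta(z-\tilde z)\qquad\text{in }\Omega,$$
and extend both functions by zero. By (8) they have compact support in $\Omega$. Their gradients are bounded by $C$, so they are $C$-Lipschitz on $\mathbb R^n$. Consequently, if $f$ is $g$ or $\psi$ and $s=\|f\|_\infty>0$, then
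$$|f|\ge s/2\ \text{ on a ball of radius }cs.\tag{9}$$
This ball lies in $\Omega$, because $f$ vanishes outside $\Omega$.

**Step 1: the estimate for $\sigma$.** By (3) and $\tilde\sigma=(1+\rho)\sigma$,
$$\operatorname{div}\big(\tilde\sigma\nabla(w-\tilde w)\big)=\sigma\nabla\rho\cdot\nabla w .$$
Put $\varphi=3wg|g|$. The function $\Theta|\Theta|$ is $C^1$, and its derivative $2|\Theta|$ is $2$-Lipschitz. So $\varphi$ has compact support in $\Omega$ and $\|\varphi\|_{W^{2,\infty}}\le C$.

We have $\nabla(w|g|^3)=|g|^3\nabla w+\varphi\nabla\rho$. Test $\operatorname{div}(\sigma\nabla w)=0$ with $w|g|^3$, and then integrate by parts twice:
$$\begin{aligned}\int_\Omega\sigma|g|^3|\nabla w|^2&=-\int_\Omega\varphi\,\sigma\nabla\rho\cdot\nabla w=-\int_\Omega\varphi\operatorname{div}\big(\tilde\sigma\nabla(w-\tilde w)\big)\\&=-\int_\Omega(w-\tilde w)\operatorname{div}(\tilde\sigma\nabla\varphi)\le C\varepsilon .\end{aligned}\tag{10}$$
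By (9) and (6), the left side is at least $c\|g\|_\infty^{N+3}$. Since $|\rho|\le|g|+\eta$, we obtain
$$|\sigma-\tilde\sigma|\le C\varepsilon^\beta\quad\text{in }\Omega,\qquad\beta=\frac1{N+3}.\tag{11}$$

**Step 2: the estimate for $z$.** Test the second equation in (3), and its counterpart for $\tilde z$, with $\psi$ and subtract. Since $\nabla(z-\tilde z)\cdot\nabla\psi=|\nabla\psi|^2$ almost everywhere,
$$\int_\Omega\tilde\sigma|\nabla\psi|^2=\int_\Omega(\tilde\sigma-\sigma)\nabla z\cdot\nabla\psi+\int_\Omega(v_1-\tilde v_1)\psi .$$
By (11) and Poincaré's inequality in $H_0^1(\Omega)$, this gives
$$\|\psi\|_{L^2}\le C\|\nabla\psi\|_{L^2}\le C\varepsilon^\beta .$$
By (9), $\|\psi\|_{L^2}^2\ge c\|\psi\|_\infty^{n+2}$. Thus $|z-\tilde z|\le|\psi|+\eta\le C\varepsilon^{2\nu}$ in $\Omega$, where $\nu=\beta/(n+2)$. Now (4) and (11) yield
$$|a-\tilde a|+|b-\tilde b|\le C\varepsilon^{2\nu}\quad\text{on }\overline\Omega.\tag{12}$$

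**Step 3: the Hölder norms.** Let $A=a-\tilde a$, and let $x\in\Omega$ be a point with $\ell=|\nabla A(x)|>0$. Replacing $A$ by $-A$ if necessary, assume $A(x)\ge0$. Put $e=\nabla A(x)/\ell$. Since $\nabla A$ is $2\lambda$-Lipschitz on $\mathbb R^n$,
$$A(x+te)\ge\ell t-\lambda t^2>0\qquad\text{for }0<t\le\ell/(2\lambda).$$
As $A=0$ on $\Gamma$, this segment does not meet $\Gamma$, so it stays in $\Omega$. At its endpoint, (12) gives $\ell^2/(4\lambda)\le C\varepsilon^{2\nu}$. Hence $|\nabla A|\le C\varepsilon^\nu$ on $\overline\Omega$.

Finally, let $f$ be any of $a-\tilde a$, $\partial_i(a-\tilde a)$ and $b-\tilde b$. Then $f$ is $C$-Lipschitz on $\mathbb R^n$, and $|f|\le C\varepsilon^\nu$ on $\overline\Omega$. For $x,y\in\overline\Omega$ it follows that
$$|f(x)-f(y)|\le C\min\{\varepsilon^\nu,|x-y|\}\le C\varepsilon^{(1-\alpha)\nu}|x-y|^\alpha .$$
Since $(1-\alpha)\nu=\gamma$, the theorem is proved. ∎
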